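\documentclass[aps,prd,onecolumn,nofootinbib,amssymb]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\e}{\mathrm{e}}
\allowdisplaybreaks[4]

\begin{document}

\title{Ghost-free Hayward black hole with a stable exterior\\ in three-scalar Einstein-Gauss-Bonnet gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a scalar-Einstein-Gauss-Bonnet model with a triplet of scalar fields that has the Hayward black hole as an exact solution.
The model has no ghost, no gradient instability, and no degenerate kinetic term anywhere in the spacetime, including the center, the horizons, and the asymptotic vacuum.
For a non-extremal black hole, we also prove that the exterior is linearly stable for all multipoles when a quartic derivative coupling is large enough.
In contrast, the single-scalar model proposed earlier has a ghost for every choice of its integration constants.
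The construction extends to other regular black holes, including some whose inner horizon has zero surface gravity.
\end{abstract}

\maketitle

\section{Introduction}\label{S1}

General relativity predicts that black holes (BHs) contain singularities~\cite{Penrose}.
Regular BHs, such as those of Bardeen~\cite{Bardeen} and Hayward~\cite{Hayward}, replace the singularity by a de Sitter core.
Actions that admit these metrics are known, for example in non-linear electrodynamics~\cite{FanWang}.
The difficulty is to find an action whose fluctuations around the solution are physically acceptable.

Nojiri and Nashed realized Hayward BH in Einstein-Gauss-Bonnet gravity with one scalar field~\cite{NN}.
They found that the scalar is not a ghost near the center for one sign of an integration constant, and near infinity for the other sign.
They left open whether the ghost can be removed everywhere, and whether the solution is stable.

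Most later results have been negative.
In non-linear electrodynamics, a regular center has an angular gradient instability~\cite{DT1}, even for dyonic solutions~\cite{CL}.
De Felice and Tsujikawa found obstructions in Horndeski theory~\cite{DT2}.
Extending an argument of Bronnikov~\cite{Bronnikov}, Peng, Tao, Zhu, and Cai excluded healthy two-horizon regular BHs supported by one radial scalar in Horndeski theory and in a wide class of its extensions~\cite{Peng}.

On the constructive side, ghost scalars can be frozen by Lagrange multipliers~\cite{Lagrange}.
Hayward BH has also been obtained in a scalar-$f(R)$ theory, where the coefficient of the Ricci tensor in the field equations vanishes on the solution~\cite{GCB}.
Closest to our model is the regular BH of Bahamonde~\cite{Bahamonde}, supported by a three-form and a scalar triplet of fixed modulus in the hedgehog configuration.
Its odd-parity perturbations were studied in~\cite{NashedOdd}.
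BHs with regular charged centers and mode-stable exteriors have been reported in~\cite{Zhou}.
Capuano and Longo recently listed as open the existence of a regular BH that is free of ghosts, gradient instabilities, and strong coupling throughout the spacetime~\cite{CL}.

In this paper, we prove the following statements.
\begin{enumerate}
\item The model of \cite{NN} has a ghost outside the event horizon for every choice of the integration constants.
\item Every Hayward metric is an exact solution of a model with three unconstrained scalars and second-order field equations.
At every point, the model has exactly five high-frequency modes, all with positive energy and with real, finite, non-zero speeds.
The kinetic terms degenerate nowhere, not even at the center or at infinity.
\item When there are two distinct horizons, this model can be chosen so that the canonical energy of the exterior is non-negative for all multipoles and both parities.
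\end{enumerate}
To our knowledge, no earlier realization of Hayward BH has been shown to have property 2.

Section~\ref{S2} gives the model and its field equations.
Statements 1 and 2 are proved in Section~\ref{S3}, and the construction is extended to other metrics in Section~\ref{S4}.
Statement 3 is proved in Section~\ref{S5}.
Section~\ref{S6} collects the results and their limitations.

\section{Spherically symmetric and static solution with a scalar triplet}\label{S2}

We use units with $8\pi G=1$.
For three scalars $\xi^I$ with modulus $\xi=(\xi^I\xi^I)^{1/2}$, we consider
\begin{align}
\label{action}
\mathcal{S}=\int d^4x\sqrt{-g}\left\{\frac12F(\xi)R+f(\xi)\mathcal{G}
-\frac12\gamma_{IJ}\partial_\mu\xi^I\partial^\mu\xi^J-V(\xi)-m(\xi)\Sigma^{IJ}\Sigma^{IJ}\right\}\, .
\end{align}
Here $\mathcal{G}=R^2-4R_{\mu\nu}R^{\mu\nu}+R_{\mu\nu\rho\sigma}R^{\mu\nu\rho\sigma}$, and
\begin{align}
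\label{target}
\gamma_{IJ}d\xi^Id\xi^J=Z(\xi)d\xi^2+Y(\xi)d\Omega^2\, ,\qquad
\Sigma^{IJ}=\partial_\mu\xi^I\partial^\mu\xi^J-\delta^{IJ}+\psi(\xi)\xi^I\xi^J\, .
\end{align}
The action has a global $O(3)$ symmetry and gives second-order field equations.
Its last term is the strain energy of an elastic medium~\cite{CQ}.
That term is needed only in Section~\ref{S5}, where it plays a role similar to that of the Skyrme term for hairy BHs~\cite{HDS}.

We look for a hedgehog solution~\cite{BV},
\begin{align}
\label{ansatz}
ds^2=-a(r)dt^2+\frac{dr^2}{a(r)}+r^2d\Omega^2\, ,\qquad
\xi^I=r\left(\sin\theta\cos\phi,\ \sin\theta\sin\phi,\ \cos\theta\right)\, .
\end{align}
Since $\xi=r$, a function of $r$ directly defines a function in the action.
We choose $\psi$, and introduce three abbreviations, by
\begin{align}
\label{defs}
\psi=\frac{1-a}{r^2}\, ,\qquad D=-r^3\psi'=2-2a+ra'\, ,\qquad
Y_0=\frac12(rD)'=1-a+\frac12r^2a''\, ,\qquad u=8f'\, ,
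\end{align}
where a prime denotes $d/dr$.
Then $\Sigma^{IJ}=0$ on (\ref{ansatz}), so the last term of (\ref{action}) does not enter the background equations.

To derive these equations, take $ds^2=-N^2dt^2+U^2dr^2+S^2d\Omega^2$ and let a dot denote $U^{-1}d/dr$.
Using $NS^2\mathcal{G}=8[\dot N(\dot S^2-1)]^{\textstyle\cdot}$ and integrating by parts, we obtain the radial Lagrangian
\begin{align}
U\left\{F\left[N(1+\dot S^2)+2S\dot N\dot S\right]+\dot F\left(S^2\dot N+2NS\dot S\right)
+8\dot f\dot N(1-\dot S^2)-N\left(\tfrac12S^2Z\dot\xi^2+Y+S^2V\right)\right\}\, .
\end{align}
We vary $N$, $U$, and $S$, and then put $N^2=U^{-2}=a$ and $S=\xi=r$. This gives
\begin{align}
\label{tt}
Y+r^2V+\tfrac12r^2aZ=&\,E-a\left[r^2F''+(1-a)u'\right]\, ,\\
\label{rr}
Y+r^2V-\tfrac12r^2aZ=&\,E\, ,\\
\label{Veq}
r\left(aZ+2V\right)=&\,-F(ra)''-2F'(ra)'-2raF''+(aa'u)'\, ,
\end{align}
where $E=F(1-a-ra')-\left(2ra+\frac12r^2a'\right)F'-\frac12(1-3a)a'u$.
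The mixed components of the field equations are polynomial in $a$ and its derivatives, so these equations also hold where $a\leq0$.
The scalar equations follow from the Bianchi identity, because $\partial_\mu\xi^I$ has rank three.

Subtracting (\ref{rr}) from (\ref{tt}), and eliminating $V$ between (\ref{tt}) and (\ref{Veq}), we find
\begin{align}
\label{Zeq}
Z=&\,-F''-\psi u'\, ,\\
\label{Yeq}
Y=&\,FY_0-r\left(1-\tfrac12D\right)F'+\tfrac12\left[a'u-(aDu)'\right]\, .
\end{align}
Thus any $a$, $F$, and $f$ give an exact solution, with $Z$, $Y$, and $V$ determined by (\ref{Zeq}), (\ref{Yeq}), and (\ref{Veq}).
For $F=1$ and $Y=0$, we recover the equations of \cite{NN}, where $Z$ is the squared radial derivative of the canonical scalar.

\section{Hayward BH}\label{S3}

\subsection{Properties}

For $M,\lambda>0$ and $L=2M\lambda^2$, the Hayward metric has
\begin{align}
\label{Hay}
a=1-\frac{2Mr^2}{r^3+L}\, ,\quad a'=\frac{2Mr(r^3-2L)}{(r^3+L)^2}\, ,\quad
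D=\frac{6Mr^5}{(r^3+L)^2}\, ,\quad Y_0=\frac{18MLr^5}{(r^3+L)^3}\, .
\end{align}
There are two simple horizons $r_-<r_+$ when $M>3\sqrt3\lambda/4$. They merge at equality and are absent for smaller $M$.
The functions $\psi$, $D$, and $Y_0$ are positive for $r>0$, and $a'$ is positive for $r>r_+$.
At large $r$,
\begin{align}
\label{tail}
a=1-\frac{2M}{r}+\frac{Q}{r^4}+\cdots\, ,\qquad Y_0=\frac{9Q}{r^4}+\cdots\, ,\qquad Q=2ML\, .
\end{align}

\subsection{Ghost in the single-scalar model}\label{nogo}

For $F=1$ and $Y=0$, Eqs.~(\ref{Zeq}) and (\ref{Yeq}) become
\begin{align}
\label{single}
Z=-\psi u'\, ,\qquad (aDu)'=a'u+2Y_0\, .
\end{align}
Suppose that $Z\geq0$ for all $r>r_+$, so that $u$ is non-increasing there.
We assume nothing about $f$ at the horizon or at infinity.

If $u>0$ at one point, Eq.~(\ref{single}) shows that $aDu$ is positive and increasing from that point on.
Since $aD\to0$ at infinity, we get $u\to+\infty$, which is impossible.
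Hence $u\leq0$, and by monotonicity $u$ has a finite limit $u_+\leq0$ at $r_+$.
Applying l'H\^opital's rule to $aDu/(r-r_+)$, we obtain
\begin{align}
a'\left(1+ra'\right)u_+=2Y_0\qquad\mbox{at } r=r_+\, .
\end{align}
The left side is non-positive and the right side is positive, which is a contradiction.
Therefore $Z<0$ on an open interval outside the horizon, and statement 1 follows.

The same equations show which ingredients a model with $Z>0$ and a regular center needs.
\begin{itemize}
\item \emph{The Gauss-Bonnet coupling.} If $f$ is constant, then $F''=-Z<0$ and $F'(0)=0$.
Thus $F$ becomes negative at large $r$, and the graviton is a ghost.
\item \emph{The coupling $F$.} If $F=1$, then $u'<0$ and $u(0)=0$.
For $Y\geq0$, Eqs.~(\ref{Yeq}) and (\ref{tail}) give $(aDu)'\leq a'u+2Y_0<0$ at large $r$.
Hence $|u|$ grows at least linearly, $\nabla_\mu\nabla_\nu f$ does not decay, and Einstein gravity is not recovered at infinity.
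\item \emph{The angular gradients.} Eq.~(\ref{Yeq}) can be written as
\begin{align}
\label{identity}
\left[\mathcal{H}r^4\left(a/r^2\right)'\right]'+2\mathcal{F}=2Y\, ,\qquad
\mathcal{H}=F-\frac{au}{r}\, ,\qquad \mathcal{F}=F-au'-\frac12a'u\, .
\end{align}
For a radial scalar, $Y=0$, and healthy odd-parity gravitons require $\mathcal{F},\mathcal{H}>0$~\cite{KMS}.
The left side is then positive at the minimum of $a/r^2$, which is impossible.
This is the obstruction of \cite{Bronnikov,Peng}. The triplet avoids it through the term $2Y$.
\end{itemize}

\subsection{Realization of Hayward BH}\label{real}

We now choose $F$ and $f$ so that $F$, $Z$, and $Y$ are positive.
The idea is to prescribe a small positive $Z$, and to use a weak Gauss-Bonnet coupling in one shell to reconcile $F'(0)=0$ with $F'(\infty)=0$.
Then $Y$ stays close to $Y_0>0$.

We first fix the behavior at large $r$. With $x=1/r$, define $F_\infty$ by $F_\infty(\infty)=1$ and
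\begin{align}
\label{Finf}
F_\infty'=Qx^5\left(4+p_1x+p_2x^2+p_3x^3\right)\, ,\qquad
Z_\infty\equiv-F_\infty''=Qx^6\left(20+6p_1x+7p_2x^2+8p_3x^3\right)\, .
\end{align}
For $F=F_\infty$ and $u=0$, Eq.~(\ref{Yeq}) gives
\begin{align}
\label{Yinf}
Y=Qx^4\left[5+(12M-p_1)x+(3Mp_1-p_2)x^2+(3Mp_2-p_3-27L)x^3+O(x^4)\right]\, .
\end{align}
To make the field space regular at $\xi=\infty$, we require
\begin{align}
\label{pole}
\frac{4YZ_\infty}{Y'^2}=1+O(x^4)\, .
\end{align}
The leading order holds identically.
At order $x^j$ in $(Y'^2-4YZ_\infty)/(Q^2x^{10})$, the coefficient of $p_j$ is $-60(j+3)\neq0$.
We can therefore solve successively for the $p_j$, and we find
\begin{align}
p_1=6M\, ,\qquad p_2=\frac{243}{25}M^2\, ,\qquad p_3=\frac{2079}{125}M^3-15L\, .
\end{align}

Next, we fix radii $0<r_1<r_2<r_*$ as follows.
We take $r_2$ so small that $a>0$ and $D<2$ on $[0,r_2]$, and we call $r_1\leq r\leq r_2$ the shell.
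We take $r_*$ so large that, for $r\geq r_*$, $Z_\infty$ is positive and decreasing, $D<2$, and $rF_\infty'<Y_0/2$.
The last inequality can be met because $rF'_\infty/Y_0\to4/9$.
We also fix a smooth function $u_1$ supported in the shell, with $\int\psi'u_1dr=1$.
Finally, let $\Theta(y)$ be a smooth step with $0\leq\Theta\leq1$, equal to $0$ for $y\leq1$ and to $1$ for $y\geq2$.

For a parameter $r_c\geq r_*$, we define
\begin{align}
\label{model}
Z=&\,\Theta(r/r_c)Z_\infty(r)+\left[1-\Theta(r/r_c)\right]Z_\infty(2r_c)\, ,\qquad \epsilon=\int_0^\infty Z\,dr\, ,\nonumber\\
8f'=&\,u=\epsilon u_1\, ,\qquad F'(r)=\int_r^\infty\left(Z+\psi u'\right)dr\, ,\qquad F(\infty)=1\, ,
\end{align}
and we take $Y$ and $V$ from (\ref{Yeq}) and (\ref{Veq}).
Eq.~(\ref{Zeq}) holds by construction, so (\ref{ansatz}) is an exact solution.
When there are two horizons, we set
\begin{align}
\label{mdef}
m(\xi)=m_0\exp\left(-\frac{\xi}{M}-\frac{M}{\xi-r_+}\right)\quad(\xi>r_+)\, ,\qquad m(\xi)=0\quad(\xi\leq r_+)\, ,
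\end{align}
with a constant $m_0\geq0$. Otherwise we set $m=0$.

The function $Z$ is positive. For $r\leq2r_c$, it lies between two positive multiples of $r_c^{-6}$.
Hence, uniformly in $r$ as $r_c\to\infty$,
\begin{align}
\label{small}
\epsilon,\ u,\ u',\ F'=O(r_c^{-5})\, ,\qquad F-1=O(r_c^{-4})\, .
\end{align}
In particular, $F>1/2$ for large $r_c$.
An integration by parts gives $F'(0)=\epsilon-\epsilon\int\psi'u_1dr=0$.
We check that $Y>0$ in three regions.
\begin{itemize}
\item For $0<r\leq r_1$, $Z$ is constant, $u=0$, and $F'=-Zr$. Thus
\begin{align}
\label{Ycenter}
Y=FY_0+Zr^2\left(1-\tfrac12D\right)>0\, .
\end{align}
\item On the fixed interval $[r_1,r_*]$, Eq.~(\ref{small}) gives $Y=Y_0+O(r_c^{-4})$, which is positive for large $r_c$.
\item For $r\geq r_*$, we have $u=0$ and $Z\leq Z_\infty$, so $0<F'\leq F_\infty'$. Thus $Y\geq FY_0-rF_\infty'>0$.
\end{itemize}

It remains to examine the two ends of the field space. Near $\xi=0$, we write
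\begin{align}
\gamma_{IJ}=\frac{Y}{\xi^2}\delta_{IJ}+\left(Z-\frac{Y}{\xi^2}\right)\frac{\xi^I\xi^J}{\xi^2}\, .
\end{align}
By (\ref{Ycenter}) and (\ref{Veq}), the functions $Y/\xi^2$, $F$, and $V$ are smooth in $\xi\geq0$ and have no term linear in $\xi$.
Moreover, $Y/\xi^2\to Z$.
Therefore $\gamma_{IJ}$, $F$, and $V$ are $C^2$ functions of $\xi^I$, and $\gamma_{IJ}(0)=Z\delta_{IJ}$ is positive definite.
Finite differentiability is expected here, since the Hayward metric itself contains the odd power $r^5$.

Near $\xi=\infty$, we use the fields $\varphi^I=\varphi\,\xi^I/\xi$ with $\varphi=\sqrt Y$. Then
\begin{align}
\gamma_{IJ}d\xi^Id\xi^J=d\varphi^Id\varphi^I+\left(\frac{4YZ}{Y'^2}-1\right)\frac{(\varphi^Id\varphi^I)^2}{\varphi^2}\, .
\end{align}
By (\ref{Yinf}), $x$ is a convergent power series in $\varphi^{1/2}$.
In (\ref{Veq}), the coefficient of $x^6$ in $2V$ is $(20-12-8)Q=0$. Using also (\ref{pole}), we obtain
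\begin{align}
\label{vac}
\frac{4YZ}{Y'^2}-1=\mathrm{const}\times\varphi^2+O(\varphi^{5/2})\, ,\qquad
F=1-\frac{\varphi^2}{5}+O(\varphi^{5/2})\, ,\qquad V=O(\varphi^{7/2})\, .
\end{align}
These series can be differentiated term by term, so $\gamma$, $F$, and $V$ are $C^2$ at $\varphi^I=0$.
Near this point $f$ is constant, and the coefficients of the $m$ term vanish faster than any power of $\varphi$.

Adding the point $\varphi^I=0$ thus closes the field space into a three-sphere with a positive definite metric.
The solution tends to this point at infinity, where the model has a Minkowski vacuum with three canonical massless scalars.

\subsection{Absence of ghosts}\label{ghosts}

Positivity of $F$ and $\gamma_{IJ}$ is not yet sufficient, because the Gauss-Bonnet term changes the kinetic terms.
We therefore study the full principal symbol $P(k)$.
This is the symmetric matrix obtained from the two-derivative terms of the quadratic action for $h_{\mu\nu}=\delta g_{\mu\nu}$ and $\zeta^I=\delta\xi^I$ by the replacement $\partial_\mu\to k_\mu=(-\omega,\mathbf{k})$.
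A high-frequency mode is a solution of $P(k)v=0$ that is not pure gauge.
Its averaged energy density is a positive multiple of $\omega\,v^{T}(\partial_\omega P)v$.

\emph{Outside the shell}, $f$ is locally constant and the Gauss-Bonnet term drops out.
In the Einstein frame $\tilde g_{\mu\nu}=Fg_{\mu\nu}$, the Lagrangian is
\begin{align}
\label{EF}
\frac12\tilde R-\frac12\tilde\gamma_{IJ}\tilde g^{\mu\nu}\partial_\mu\xi^I\partial_\nu\xi^J-\frac{V}{F^2}-m\tilde\Sigma^{IJ}\tilde\Sigma^{IJ}\, ,\qquad
\tilde\gamma_{IJ}=\frac{\gamma_{IJ}}{F}+\frac{3F_{,I}F_{,J}}{2F^2}\, ,\qquad \tilde\Sigma^{IJ}=\frac{\Sigma^{IJ}}{F}\, .
\end{align}
The metric $\tilde\gamma$ is positive definite on the whole three-sphere.
The symbol is block diagonal, and its metric block is that of general relativity.
Where $m=0$, the two gravitons and the three scalars therefore have positive energy and move at the speed of light.
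This covers the center, both horizons, and the trapped region.

Where $m>0$, we use the static orthonormal frame. The scalar block is
\begin{align}
\frac12\left(\omega^2-\mathbf{k}^2\right)\tilde\gamma_{IJ}\zeta^I\zeta^J-4m\,k^{(I}\zeta^{J)}k^{(I}\zeta^{J)}\, ,\qquad
k^I=\tilde g^{\mu\nu}k_\mu\partial_\nu\xi^I\, .
\end{align}
Since $\partial_t\xi^I=0$, the last term does not contain $\omega$.
The three scalar modes thus have positive energy and finite $\omega^2\geq\mathbf{k}^2$, for every $m_0\geq0$.

\emph{In the shell}, $m=0$ and $a>0$.
We take the components of $h_{\mu\nu}$ in a static orthonormal frame, and those of $\zeta$ in a $\gamma$-orthonormal frame.
Then $P=P_0+P_1$, where $P_0$ is the symbol of general relativity with three free scalars.
The Gauss-Bonnet term enters the metric equation as a product of the Riemann tensor and $\nabla\nabla f$, and the scalar equation as $f_{,I}\mathcal{G}$.
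Hence every entry of $P_1$ is a sum of terms proportional to
\begin{align}
F-1\, ,\qquad \nabla_\mu\nabla_\nu f\, ,\qquad \frac{F'}{\sqrt Z}\, ,\qquad \frac{f'}{\sqrt Z}R_{\mu\nu\rho\sigma}\, .
\end{align}
By (\ref{small}), all of these are $O(r_c^{-2})$, uniformly on the shell.
The shell is therefore weakly coupled in the sense of \cite{KR}.

We first bound the number of modes, using a factorization of the kind found in \cite{Reall}.
Second derivatives of $h_{\mu\nu}$ occur only through the linearized Riemann tensor, so $P(k)$ annihilates the gauge modes $h_{\mu\nu}=k_\mu X_\nu+k_\nu X_\mu$.
For a vector $e^\mu$, let $\Delta_e(k)$ be the determinant of $P(k)$ on the nine-dimensional space of $(h,\zeta)$ with $e^\mu h_{\mu\nu}=0$.
It is a homogeneous polynomial of degree $18$ in $k$.
The map $X_\nu\mapsto e^\mu(k_\mu X_\nu+k_\nu X_\mu)$ has determinant $2(e\cdot k)^4$, so this condition fixes the gauge completely when $e\cdot k\neq0$.
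A change of gauge condition multiplies the determinant of the quadratic form by the squared Jacobian.
For two vectors $e$ and $\bar e$, we thus have
\begin{align}
(\bar e\cdot k)^8\Delta_e(k)=\mathrm{const}\times(e\cdot k)^8\Delta_{\bar e}(k)\, .
\end{align}
Rotate the frame so that $k_\mu=(-\omega,0,0,1)$, and take $e=e_3$ and $\bar e=e_0$.
Then $\omega^8\Delta_{e_3}$ has degree at most $18$ in $\omega$, so $\Delta_{e_3}$ has degree at most $10$.

We now exhibit ten real roots.
In the gauge $h_{3\mu}=0$, write $h_{AB}=h_T\delta_{AB}+t_{AB}$, where $A,B=1,2$ and $t_{AB}$ is traceless.
The Fierz-Pauli Lagrangian gives
\begin{align}
8\,v^TP_0v=(\omega^2-1)\left(t_{AB}t_{AB}+4|\zeta|^2-2h_T^2\right)+2h_{0A}h_{0A}-4h_{00}h_T\, .
\end{align}
The block of $(h_{00},h_{0A},h_T)$ has a non-zero determinant that is independent of $\omega$.
For large $r_c$ and $|\omega|\leq2$, these four variables can therefore also be eliminated from the full symbol $P$.
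After a constant rescaling of $(t_{AB},\zeta)$, there remains a real symmetric $5\times5$ matrix $W$ with
\begin{align}
W(\omega)=(\omega^2-1)\mathbf{1}+O(r_c^{-2})\, ,\qquad \partial_\omega W=2\omega\mathbf{1}+O(r_c^{-2})\, ,
\end{align}
uniformly in the position and in the direction of $\mathbf{k}$.

On $1/2\leq\omega\leq3/2$, the matrix $\partial_\omega W$ is positive definite, and $W$ passes from negative definite to positive definite.
Each of its five ordered eigenvalues therefore crosses zero exactly once.
The same argument applies on $-3/2\leq\omega\leq-1/2$.
These ten roots, counted with their independent polarizations, exhaust the degree of $\Delta_{e_3}$.
Hence all roots are real, with $\omega=\pm1+O(r_c^{-2})$.
All modes have positive energy, because $\omega\,\partial_\omega W$ is positive definite.

This proves statement 2 for all sufficiently large $r_c$ and all $m_0\geq0$.

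\section{Ghost-free models for general metric}\label{S4}

Sections~\ref{real} and \ref{ghosts} use only the following properties of $a(r)$.
\begin{enumerate}
\item[(i)] The function $\psi$ is smooth on $r\geq0$, and $\psi'(0)=0$.
\item[(ii)] $Y_0>0$ for $r>0$. This is the strict null convergence condition in the non-radial directions.
\item[(iii)] The function $a$ is analytic in $1/r$ at infinity, and $a=1-2M/r+Q/r^4+O(r^{-5})$ with $M,Q>0$.
\end{enumerate}
Indeed, (i) gives $D,Y_0=O(r^4)$, which suffices for the regularity at $\xi=0$.
Property (ii) gives $D>0$ and $\psi'<0$, so $u_1$ exists.
Property (iii) gives (\ref{pole}) and (\ref{vac}), with different values of the $p_j$.
Every such metric therefore has a ghost-free realization.
The proof in Section~\ref{S5} also applies to it whenever its outermost horizon is simple.

This class contains BHs with zero surface gravity at the inner horizon, which were proposed in \cite{CR} to avoid mass inflation~\cite{PI}.
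To see this, let $n=d\ln(1-a)/d\ln r$. Then
\begin{align}
\label{slope}
Y_0=\frac{1-a}{2}\left[(2-n)(1+n)-rn'\right]\, .
\end{align}
For Hayward BH, $n=2-3r^3/(r^3+L)$ decreases from $2$ to $-1$.
We keep this form at small and large $r$.
In between, we let $n$ decrease to a double zero at some $r_-$, rise with $rn'<1$ to a value below $1/2$, and then decrease again.
Eq.~(\ref{slope}) gives (ii).
Near each end, $1-a$ is a constant multiple of the Hayward expression, so (i) and (iii) hold.
Fixing the integration constant by $a(r_-)=0$, we obtain a triple zero of $a$ at $r_-$ and one simple zero at some $r_+>r_-$.

\section{Stability of the exterior}\label{S5}

Section~\ref{ghosts} does not exclude instabilities at long wavelengths.
We now exclude them outside a simple outer horizon, for fixed $r_c$ and sufficiently large $m_0$.
The back-reaction on the metric is included.

\subsection{Canonical energy}

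The exterior is described by (\ref{EF}).
In this section, all quantities refer to the Einstein frame. We drop the tildes, write $V$ and $Y$ for $V/F^2$ and $Y/F$, and contract field indices with $\tilde\gamma$.
Since $F'>0$ outside the shell, we may use the Einstein-frame areal radius, which we again call $r$. The background is
\begin{align}
ds^2=-N^2dt^2+\frac{dr^2}{b}+r^2d\Omega^2\, ,\qquad N^2=\e^{2\nu}b\, ,\qquad \nu'=\frac r2|\partial_r\xi|^2\, .
\end{align}
Here $b$ has a simple zero at $r_+$, and $\nu$ is bounded, with $b\to1$ and $\nu\to0$ at infinity.
The symbol $\partial_r\xi$ stands for the field-space vector $\partial_r\xi^I$.

The initial data are the spatial metric $q_{ij}$, the extrinsic curvature $K_{ij}$, the fields $\xi^I$, and their normal derivatives $\Pi^I$.
We consider perturbations that satisfy the linearized constraints and are smooth up to the bifurcation sphere.
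At infinity, we require $\delta q_{ij},\zeta=O(r^{-1})$, $\Pi=O(r^{-2})$, and $\delta K_{ij}=O(r^{-3})$, with the usual conditions on derivatives and on the parity of the leading term of $\delta q_{ij}$~\cite{RT}.
As in \cite{HW}, we place the inner boundary on the perturbed extremal surface and require that its area $A$ be unchanged at first order.
The last condition affects only the monopole, and $\delta A$ is conserved in time.

The canonical energy $\mathcal{E}$ is the second-order part of
\begin{align}
\label{functional}
M_\mathrm{ADM}-\kappa A+\int d^3x\,N\sqrt q\left[\rho+\frac12\left(K_{ij}K^{ij}-K^2-{}^{(3)}\!R\right)\right]\, ,
\end{align}
where $N$ and the surface gravity $\kappa$ keep their background values. To this order, the energy density is
\begin{align}
\rho=\frac12|\Pi|^2+\frac12q^{ij}\partial_i\xi\cdot\partial_j\xi+V+m\Sigma^{IJ}\Sigma^{IJ}\, .
\end{align}
The background is a critical point of (\ref{functional}).
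Hence $\mathcal{E}$ depends only on the first-order perturbation, and we may choose the second-order data freely.
It is the Hamiltonian of the linearized equations, and general covariance makes it conserved and gauge invariant~\cite{HW,Keir}.
The criterion for linear stability is $\mathcal{E}\geq0$~\cite{HW}.
Different multipoles $l$ and parities decouple, because the background is invariant under $O(3)$ acting on both space and $\xi^I$.

We fix the gauge in two steps, for each multipole.
First, a normal displacement $T$ of the slice changes $\delta K$ by $-N^{-1}\nabla^i[N^2\nabla_i(T/N)]$.
With $T=0$ at both ends, this operator has no kernel, as is seen by multiplying by $T$ and integrating.
We can therefore set $\delta K=0$, which makes the kinetic energy non-negative (compare \cite{PW}).

Second, we bring the spatial metric to the form
\begin{align}
\label{gauge}
q=\frac{dr^2}{w}+r^2\sigma_{AB}d\theta^Ad\theta^B\, ,\qquad w=b(1+\eta)\, ,\qquad \sigma=\Omega\exp s\, ,
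\end{align}
where $s_{AB}$ is traceless with respect to the round metric $\Omega_{AB}$.
To see that this is possible, let $z$ be the proper distance from the horizon and $H=2\sqrt b/r$ the mean curvature of the spheres.
For even parity and $l\geq1$, the conditions $\delta q_{rA}=0=\Omega^{AB}\delta q_{AB}$ reduce to one equation for the normal component $X_\perp$ of the gauge vector,
\begin{align}
\partial_z(HX_\perp)+\frac{l(l+1)}{r^2}X_\perp=j(z)\, .
\end{align}
The source $j$ is smooth, and $j(0)=-\delta H(0)=0$.
Since $H$ has a simple zero with positive slope, there is a unique smooth solution.
It vanishes at the horizon and is bounded at infinity, so the fall-off is preserved.
For $l=0$, we use the areal radius.
For odd parity, we remove $\delta q_{rA}$ by integrating from infinity.

The gauge (\ref{gauge}) is that of Geroch's inverse mean curvature flow~\cite{Geroch}.
Let $\nabla_A$ and $\mathcal{K}$ be the derivative and the Gauss curvature of $\sigma$. The Gauss and Riccati equations give
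\begin{align}
\label{Geroch}
\frac{r^2}{2}\,{}^{(3)}\!R=\mathcal{K}-w^{1/2}\nabla^2w^{-1/2}-(rw)'-\frac{r^2w}{8}|\sigma'|^2\, .
\end{align}
We denote the average over the sphere by $\langle\cdot\rangle$.
Then $\langle\mathcal{K}\rangle=1$ and $\langle w^{1/2}\nabla^2w^{-1/2}\rangle=\frac14\langle|\nabla\ln w|^2\rangle$.

The square bracket in (\ref{functional}) vanishes through first order, so we may replace $N\sqrt q$ by its background value.
The area is fixed in (\ref{gauge}).
The terms $\langle(rw)'\rangle$ and $M_\mathrm{ADM}=4\pi\lim_{r\to\infty}r(1-\langle w\rangle)$ are linear in $\eta$ and have no second-order part.
We are left with
\begin{align}
\label{energy}
\frac{\mathcal{E}}{4\pi}=\int_{r_+}^\infty dr\,\e^\nu
\left\langle r^2\rho+\frac{r^2}{2}K_{ij}K^{ij}+\frac{r^2w}{8}|\sigma'|^2+\frac14|\nabla\ln w|^2\right\rangle^{(2)}
=\mathcal{T}+\mathcal{U}\, .
\end{align}
Here $\mathcal{T}=\frac12\int dr\,\e^\nu r^2\langle|\Pi|^2+K_{ij}K^{ij}\rangle\geq0$, and $\mathcal{U}$ is a quadratic form in $v=(\eta,s,\zeta)$.

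\subsection{Odd parity}

For odd parity, $\eta=0$ and the modulus of $\xi^I$ is unperturbed.
We choose the second-order data so that this remains true, and we write $\hat\xi^I$ for the unit vector along $\xi^I$.
Apart from background terms, the integrand of $\mathcal{U}$ is then
\begin{align}
\frac{r^2b}{8}|\sigma'|^2+\frac{r^2bY}{2}\partial_r\hat\xi^I\partial_r\hat\xi^I+r^2m\Sigma^{IJ}\Sigma^{IJ}
+Y\left(\frac12\sigma^{AB}\partial_A\hat\xi^I\partial_B\hat\xi^I-1\right)\, .
\end{align}
The energy density of a map between surfaces is at least its Jacobian, and $\hat\xi:S^2\to S^2$ has degree one.
The last term therefore has a non-negative average.
All four terms vanish on the background, so $\mathcal{U}\geq0$ for every $m_0\geq0$.

\subsection{Even parity}

We expand the fields along geodesics of the field space, and denote the induced covariant derivative by $\mathcal{D}$.
Eq.~(\ref{energy}) gives $\mathcal{U}=\|v\|^2+\mathcal{R}[v]+m_0\mathcal{I}[v]$, where
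\begin{align}
\|v\|^2=&\int dr\,\e^\nu\left\langle\frac{r^2b}{2}|\mathcal{D}_r\zeta|^2+\frac12|\mathcal{D}_A\zeta|^2+\frac{r^2b}{8}|s'|^2+\frac14|\nabla\eta|^2\right\rangle\, ,\\
\label{rem}
\mathcal{R}[v]=&\int dr\,\e^\nu\left\langle r^2b\,\eta\,\partial_r\xi\cdot\mathcal{D}_r\zeta-s^{AB}\partial_A\xi\cdot\mathcal{D}_B\zeta+\frac Y4|s|^2+\frac{r^2}{2}\mathcal{M}(\zeta,\zeta)\right\rangle\, ,\\
\mathcal{I}[v]=&\int dr\,\e^\nu r^2\frac{m}{m_0}\left\langle\delta\Sigma^{IJ}\delta\Sigma^{IJ}\right\rangle\geq0\, .
\end{align}
The matrix $\mathcal{M}$ is the Hessian of $V$ minus the field-space curvature contracted with $q^{ij}\partial_i\xi^I\partial_j\xi^J$.
By (\ref{Finf}), (\ref{Yinf}), and (\ref{vac}), at large $r$,
\begin{align}
\label{decay}
|\partial_r\xi|=O(r^{-3})\, ,\qquad |\partial_A\xi|^2=2Y=O(r^{-4})\, ,\qquad \mathcal{M}=O(r^{-3})\, .
\end{align}

From (\ref{Geroch}), the linearized Hamiltonian constraint is
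\begin{align}
\label{constraint}
\frac12\nabla^A\nabla^Bs_{AB}+\frac12\nabla^2\eta-(rb\eta)'
=\frac{r^2b}{2}|\partial_r\xi|^2\eta+r^2b\,\partial_r\xi\cdot\mathcal{D}_r\zeta+\partial^A\xi\cdot\mathcal{D}_A\zeta+r^2V_{,I}\zeta^I\, .
\end{align}
Using the background equations, its average becomes $[\e^\nu rb\langle\eta+r\,\partial_r\xi\cdot\zeta\rangle]'=0$.
Since $b(r_+)=0$, we obtain
\begin{align}
\label{mono}
\langle\eta\rangle=-r\langle\partial_r\xi\cdot\zeta\rangle\, .
\end{align}
Let $\mathcal{X}$ be the Hilbert space obtained by completing these even-parity perturbations, with all $l$ included, in the norm $\|v\|$.
None of $\mathcal{X}$, $\mathcal{R}$, and $\mathcal{I}$ depends on $m_0$.

Because $\zeta$ and $s$ vanish at infinity, the Cauchy-Schwarz inequality gives
\begin{align}
\label{point}
\left\langle|\zeta|^2+|s|^2\right\rangle(r)\leq C\,\Gamma(r)\|v\|^2\, ,\qquad \Gamma(r)=\int_r^\infty\frac{dr}{r^2b}\, .
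\end{align}
Here and below, $C$ denotes constants independent of $v$ and $l$.
The function $\Gamma$ is $O(1/r)$ at infinity and diverges only logarithmically at the horizon.
The Poincar\'e inequality on the sphere, together with (\ref{mono}), also gives $\int dr\langle\eta^2\rangle\leq C\|v\|^2$.
Thus $\mathcal{R}$ and $\mathcal{I}$ are bounded forms, and (\ref{constraint}) holds on $\mathcal{X}$ in the sense of distributions.
We need two further facts.

\emph{(a) If $v_n$ converges weakly to zero in $\mathcal{X}$, then $\mathcal{R}[v_n]\to0$.}

By (\ref{decay}), $r\sqrt b\,|\partial_r\xi|$ tends to zero at both ends, and $(Y+r^2|\mathcal{M}|)\Gamma$ is integrable.
The contribution to (\ref{rem}) from outside a large compact interval of $(r_+,\infty)$ is therefore an arbitrarily small multiple of $\|v\|^2$.
Inside that interval, each term of (\ref{rem}) contains an undifferentiated $\zeta$, $\eta$, or $s$.
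It suffices to show that these converge strongly in $L^2$ there.

For $\zeta$, this is Rellich's theorem.
For fixed $l$, the radial derivatives of $s$ and $\eta$ are locally bounded in $L^2$, by the norm and by (\ref{constraint}) respectively.
So each multipole converges strongly, and it remains to control large $l$ uniformly.
For $\eta$, the norm gives $\int dr\langle\eta_l^2\rangle\leq C\|v_l\|^2/l^2$.
For $s$, even parity implies
\begin{align}
\left\langle(\nabla^A\nabla^Bs_{l\,AB})^2\right\rangle=\tfrac12(l-1)l(l+1)(l+2)\left\langle|s_l|^2\right\rangle\, .
\end{align}
Multiply (\ref{constraint}) by $\chi(r)\nabla^A\nabla^Bs_{l\,AB}$, where $\chi\geq0$ is a smooth cutoff of compact support, and integrate the term $(rb\eta)'$ by parts.
For $l\geq2$, this gives $l^4\int dr\,\chi\langle|s_l|^2\rangle\leq Cl^3\|v_l\|^2$.
The large multipoles of $\eta$ and $s$ are thus uniformly small, which proves (a).

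\emph{(b) If $v\in\mathcal{X}$ and $\mathcal{I}[v]=0$, then $v=0$.}

Write $\zeta^I=X^i\partial_i\xi^I$.
Since $\Sigma^{IJ}$ is a spacetime scalar that vanishes on the background, we have
\begin{align}
\delta\Sigma^{IJ}=-\left(\delta q-\mathcal{L}_Xq\right)_{ij}\partial^i\xi^I\partial^j\xi^J\, .
\end{align}
The weight in $\mathcal{I}$ is positive throughout the exterior, so $\delta q=\mathcal{L}_Xq$.
For a spherical harmonic $\mathcal{Y}_l$, put $X^r=\alpha(r)\mathcal{Y}_l$ and $X^A=\beta(r)\nabla^A\mathcal{Y}_l$.
The gauge (\ref{gauge}) requires $\alpha=0$ for $l=0$. For $l\geq1$, it requires
\begin{align}
\alpha=\frac{l(l+1)}{2}r\beta\, ,\qquad \beta'=-\frac{\alpha}{r^2b}=-\frac{l(l+1)}{2rb}\beta\, .
\end{align}
Every non-zero solution diverges at the horizon as a negative power of $r-r_+$.
This contradicts (\ref{point}), and (b) follows.

We now claim that, for all sufficiently large $m_0$,
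\begin{align}
\label{coercive}
\mathcal{U}\geq\frac12\|v\|^2\qquad\mbox{for all }v\in\mathcal{X}\, .
\end{align}
Otherwise, there would be values $m_0^{(n)}\to\infty$ and vectors $v_n$ with
\begin{align}
\label{contra}
\|v_n\|=1\, ,\qquad \mathcal{R}[v_n]+m_0^{(n)}\mathcal{I}[v_n]<-\frac12\, .
\end{align}
Since $\mathcal{R}$ is bounded, $\mathcal{I}[v_n]\to0$.
A subsequence converges weakly to some $v$, and $\mathcal{I}[v]=0$ by weak lower semicontinuity.
Then $v=0$ by (b), and $\mathcal{R}[v_n]\to0$ by (a).
This contradicts (\ref{contra}), so (\ref{coercive}) holds.

A single finite value of $m_0$ therefore gives $\mathcal{E}\geq0$ for all multipoles and both parities, which is statement 3.
Conservation of $\mathcal{E}$ then bounds $\mathcal{T}$ and the even-parity norm $\|v\|$ for all time, which excludes exponential growth.

\section{Summary and discussions}\label{S6}

We have shown that the single-scalar realization of Hayward BH in \cite{NN} always contains a ghost.
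With a scalar triplet and a coupling to the Ricci scalar, the same metric is realized without ghosts, gradient instabilities, or degenerate kinetic terms.
The model is given by (\ref{action}), (\ref{model}), and (\ref{mdef}).
The Gauss-Bonnet coupling cannot be omitted, but it needs to act only in a shell inside the inner horizon.
For a non-extremal BH and large $m_0$, the exterior is also linearly stable.

These results have several limitations.
As in \cite{NN}, the action is reconstructed from the metric, so it depends on $M$ and $\lambda$.
We have proved that suitable values of $r_c$ and $m_0$ exist, but we have not computed the thresholds.
The coupling functions have only finite differentiability at the two poles of the field space, and we have not estimated a quantum cutoff.
The term that stabilizes the exterior makes the scalar modes superluminal there.
Their speeds are finite and tend to that of light at the horizon and at infinity, so $t$ remains a time function for all modes in the exterior.

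Inside the event horizon, our results concern high frequencies only.
We have not studied non-linear stability, and we do not claim that the inner horizon of Hayward BH escapes mass inflation.
The models of Section~\ref{S4} with zero inner surface gravity provide ghost-free field equations in which that question can be studied.

\end{document}
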